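\documentclass[11pt, a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{KM}{Theorem (Klazar and Marcus \cite[Section 3]{KM07})}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\sgn}{\mathrm{sgn}}

\title{Fixed points of monotone networks, permutation patterns,\\ and the feedback bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the maximum number of fixed points of a network with a given signed interaction graph, over a large alphabet of size $s$. This number is at most $s^{k^+}$, where $k^+$ is the minimum size of a non-negative feedback vertex set. We first prove a dichotomy for digraphs in which every cycle is positive: either there are $k^+$ disjoint cycles and the bound is attained, or there are only $O(s^{k^+-1})$ fixed points. We then show that the maximum for the positive clique on $n\ge 5$ vertices is $\Theta(s^{n-3})$, which answers a question of Gadouleau, Richard and Riis. We finally prove that every signed digraph can be simulated by a positive digraph at the cost of exactly one symbol, and by a digraph with a single negative arc at no cost. In particular, a rational number is the asymptotic difference between $k^+$ and the guessing number of some positive digraph if and only if it is $0$ or at least $1$.
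\end{abstract}

\section{Introduction} \label{sec:intro}

A network of $n$ automata over the alphabet $[s]=\{0,\dots,s-1\}$ is a map $f:[s]^n\to[s]^n$, where $f_v(x)$ is the value that automaton $v$ adopts in state $x$. Such maps are standard models of gene regulation \cite{Kau69,TD90}, and their fixed points are the stable states of the system. Experiments usually reveal only the signed interaction graph $D$, which records who activates whom (positive arcs) and who inhibits whom (negative arcs). When all arcs are positive, $D$ is called positive and $f$ is monotone.

Let $M(D,s)$ be the maximum number of fixed points of a network on $D$, and let $g(D,s)=\log_s M(D,s)$ be the guessing number. The classical estimates are $c^+\le g(D,s)\le k^+$, where $c^+$ is the maximum number of disjoint non-negative cycles and $k^+$ is the minimum number of vertices meeting all of them \cite{Ara08,Ric09}. The upper estimate is the feedback bound. In network coding \cite{ACLY00,Rii07}, the lower estimate corresponds to routing, and the feedback bound is attained when all messages can be delivered. The central question in both areas is how close to this bound one can get.

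For unsigned digraphs, $g(D,s)$ converges as $s$ grows, and the limit can be studied with information inequalities. These inequalities do not see signs. Gadouleau, Richard and Riis \cite{GRR15} began the study of signed guessing numbers over large alphabets and left two questions: whether the limit always exists, and what it is for the positive clique $K_n^+$ with $n\ge5$. For the latter they proved $n-3-o(1)\le g(K_n^+,s)\le n-2+o(1)$. Later, Gadouleau, Richard and Fanchon \cite{GRF16} showed that a monotone network has exactly $s^{k^+}$ fixed points only if $c^+=k^+$, and Aracena, Richard and Salinas \cite{ARS17} gave quantitative bounds for $s=2$. These results leave open whether monotone networks can approach the feedback bound without reaching it, as the negative clique does \cite{GRR15}.

In this paper, we determine how close monotone networks can get. Firstly, Theorem \ref{th:gap} and Corollary \ref{cor:balanced} show that if every cycle of $D$ is positive, then
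\[
	\text{either}\quad c^+=k^+ \text{ and } M(D,s)=s^{k^+},\qquad\text{or}\quad M(D,s)=O(s^{k^+-1}).
\]
Thus a monotone code which does not come from routing loses a whole symbol. The proof uses the higher-dimensional Marcus--Tardos theorem \cite{MT04,KM07}. Secondly, Theorem \ref{th:simulation} shows that once this symbol is given up, monotone networks can imitate all others. For every signed digraph $D$ on $n$ vertices with feedback vertex number $\tau$, we construct a positive digraph $D_+$ with
\[
	k^+(D_+)=\tau+4n+4\qquad\text{and}\qquad M(D_+,s)=\Theta\big(s^{4n+3}M(D,s)\big).
\]
If a single negative arc is allowed, even the loss of one symbol disappears. Thirdly, Theorem \ref{th:clique} gives $M(K_n^+,s)=\Theta(s^{n-3})$ for all $n\ge 5$.

The last result answers the second question of \cite{GRR15}. We do not settle the first one. We do show that the limit exists for all signed digraphs if and only if it exists for all positive digraphs.

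The paper is organised as follows. Section \ref{sec:gap} fixes the notation and proves the dichotomy. Section \ref{sec:clique} deals with the positive clique. Section \ref{sec:simulation} gives the simulation. Section \ref{sec:comparison} then compares the guessing numbers available under different restrictions on the signs.

\section{A gap below the feedback bound} \label{sec:gap}

\subsection{Signed digraphs and their fixed points}

We follow the conventions of \cite{GRR15}. A {\bf signed digraph} is a triple $D=(V,E,\lambda)$ with $\lambda:E\to\{-1,0,1\}$; loops are allowed. It is {\bf positive} if all signs are $1$, {\bf unsigned} if all signs are $0$, and {\bf unate} if no sign is $0$. Paths and cycles are directed, and their sign is the product of the signs of their arcs. We write $c^+(D)$ for the maximum number of vertex-disjoint non-negative cycles, and $k^+(D)$ for the minimum size of a vertex set meeting all non-negative cycles. A {\bf feedback vertex set} meets all cycles, and its minimum size is $\tau(D)$.

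For $x,y\in[s]^V$ and $v\in V$, we write $x\le_v y$ if for every arc $(u,v)$ we have $x_u\le y_u$, $x_u\ge y_u$ or $x_u=y_u$, according to whether its sign is $1$, $-1$ or $0$. The set $F(D,s)$ of networks on $D$ consists of the maps $f:[s]^V\to[s]^V$ such that $x\le_v y$ implies $f_v(x)\le f_v(y)$. With $M(D,s)=\max_{f\in F(D,s)}|\Fix(f)|$, we have \cite{Ric09,GRR15}
\begin{equation}\label{eq:classic}
	s^{c^+(D)}\le M(D,s)\le s^{k^+(D)}.
\end{equation}
Asymptotic notation always refers to $s\to\infty$ with $D$ fixed.

We call $X\subseteq[s]^V$ {\bf admissible} for $D$ if
\[
	x\le_v y\ \Rightarrow\ x_v\le y_v\qquad\text{for all }x,y\in X\text{ and }v\in V.
\]
These are the independent sets of the guessing graph of \cite{GRR15}. By \cite[Proposition 1 and Theorem 1]{GRR15}, a set is admissible if and only if it is contained in $\Fix(f)$ for some $f\in F(D,s)$. So $M(D,s)$ is the largest size of an admissible set.

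\begin{lemma}\label{lem:basic}
Let $X$ be admissible for $D$.
\begin{enumerate}
	\item[(a)] Two states of $X$ which agree on a feedback vertex set are equal.
	\item[(b)] Let $U\subseteq V$. If all states of $X$ agree on the vertices outside $U$ which have an arc into $U$, then $\{x_U:x\in X\}$ is admissible for the induced subgraph $D[U]$.
	\item[(c)] For $2\le t\le s$, we have $M(D,s)\le\lceil s/t\rceil^{|V|}M(D,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two states of $X$ which agree on the in-neighbours of $v$ agree on $v$. This gives (a), by induction along a topological order. Part (b) follows from the definition. For (c), cut $[s]^V$ into boxes of side at most $t$, and note that subsets and translates of admissible sets are admissible.
\end{proof}

\subsection{Coherent feedback vertex sets}

Let $I$ be a feedback vertex set. An {\bf $I$-path} is a path with at least one arc, which starts in $I$ and has no internal vertex in $I$. Its two ends may coincide, in which case it is a cycle.

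\begin{definition}
The set $I$ is {\bf coherent} if, for all distinct $i,j\in I$, the $I$-paths from $j$ to $i$ all have the same sign, and this sign is non-zero. We denote it by $\sigma(j,i)$, and we set $\sigma(j,i)=1$ if there is no such path.
\end{definition}

In a positive digraph, every feedback vertex set is coherent. In biological terms, coherence excludes incoherent feed-forward loops \cite{MA03} between distinct vertices of $I$.

Fix $f\in F(D,s)$. Since $D-I$ is acyclic, each $z\in[s]^I$ has a unique extension $\hat z\in[s]^V$ with $\hat z_v=f_v(\hat z)$ for all $v\notin I$. Every fixed point is the extension of its restriction to $I$.

\begin{lemma}\label{lem:trace}
Let $z,z'\in[s]^I$ and $v\in V$.
\begin{enumerate}
	\item[(a)] Suppose $f_v(\hat z)\ne f_v(\hat z')$. Then there is an $I$-path $v_0,\dots,v_m=v$ such that the numbers
	\[
		\epsilon_t=\sgn(\hat z_{v_t}-\hat z'_{v_t})\quad(t<m),\qquad \epsilon_m=\sgn(f_v(\hat z)-f_v(\hat z'))
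	\]
	are non-zero, and each arc $(v_{t-1},v_t)$ has sign $0$ or $\epsilon_{t-1}\epsilon_t$.
	\item[(b)] Suppose that for each $j\in I$ with $z_j\ne z'_j$, all $I$-paths from $j$ to $v$ have sign $\sgn(z'_j-z_j)$. Then $f_v(\hat z)\le f_v(\hat z')$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f_v(\hat z)>f_v(\hat z')$, then $\hat z\not\le_v\hat z'$. So there is an arc $(u,v)$ with $\hat z_u\ne\hat z'_u$ whose sign is $0$ or $\sgn(\hat z_u-\hat z'_u)$. The case $f_v(\hat z)<f_v(\hat z')$ is symmetric. If $u\notin I$, then $f_u(\hat z)\neq f_u(\hat z')$ and we repeat the argument at $u$. Since $D-I$ is acyclic, we reach $I$, which proves (a). If (b) failed, then (a) would give an $I$-path from some $j$ with $z_j\neq z'_j$ to $v$ whose sign is $0$ or $\sgn(z_j-z'_j)$, a contradiction.
\end{proof}

We need the following extension of the Marcus--Tardos theorem. It is usually stated for $k$-dimensional permutation matrices.

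\begin{KM}
For all $k,m\ge1$ there is a constant $c$ with the following property. Let $<_1,\dots,<_k$ be linear orders on a set $\Lambda$ of size $m$, and let $X\subseteq[s]^k$ with $|X|>cs^{k-1}$. Then there is a map $\pi:\Lambda\to X$ such that $a<_jb$ implies $\pi(a)_j<\pi(b)_j$.
\end{KM}

Aracena, Richard and Salinas \cite{ARS17} showed that certain configurations of $2k$ fixed points of a monotone Boolean network, which they call $k$-patterns, force $k$ disjoint cycles. The proof below extends their argument to coherent sets, and obtains the configuration from a permutation pattern.

\begin{theorem}\label{th:gap}
For every $k\ge1$ there is a constant $C_k$ such that the following holds. If a signed digraph $D$ has a coherent feedback vertex set of size $k$, and $c^+(D)<k$, then
\[
	M(D,s)\le C_k\,s^{k-1}\qquad\text{for all }s\ge2.
\]
\end{theorem}

\begin{proof}
Let $C_k$ be the Klazar--Marcus constant for $m=2k$. Let $I$ be coherent of size $k$, and suppose that $f\in F(D,s)$ has more than $C_ks^{k-1}$ fixed points. We shall find $k$ disjoint non-negative cycles.

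By Lemma \ref{lem:basic}(a), the set $X=\{x_I:x\in\Fix(f)\}$ has more than $C_ks^{k-1}$ elements. So it contains points $p^i,q^i$ $(i\in I)$ in any prescribed order in each coordinate. We require that $q^j_j<p^j_j$ for all $j$, and that for all $i\ne j$,
\begin{align*}
	p^i_j<q^j_j<p^j_j<q^i_j&\qquad\text{if }\sigma(j,i)=1,\\
	q^i_j<q^j_j<p^j_j<p^i_j&\qquad\text{if }\sigma(j,i)=-1.
\end{align*}
For each $j$, these conditions clearly extend to a linear order on the $2k$ labels. Put $z_j^-=q^j_j$ and $z_j^+=p^j_j$. For each $i\in I$, define two opposite corners $a^i,b^i$ of the box $\prod_j[z_j^-,z_j^+]$ by
\[
	a^i_i=z_i^+,\quad b^i_i=z_i^-,\qquad\text{and}\qquad a^i_j=z_j^{-\sigma(j,i)},\quad b^i_j=z_j^{\sigma(j,i)}\quad(j\ne i).
\]

We first construct the cycles. We have $a^i_i=p^i_i$ and $b^i_i=q^i_i$, while for $j\ne i$ both $a^i_j-p^i_j$ and $q^i_j-b^i_j$ have sign $\sigma(j,i)$. Lemma \ref{lem:trace}(b) yields
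\[
	f_i(\hat a^i)\ge f_i(\hat p^i)=z_i^+>z_i^-=f_i(\hat q^i)\ge f_i(\hat b^i).
\]
Apply Lemma \ref{lem:trace}(a) to $a^i$, $b^i$ and the vertex $i$. We obtain an $I$-path $\Gamma_i$ from some $j\in I$ to $i$, whose sign is $0$ or $\sgn(a^i_j-b^i_j)$. If $j\ne i$, this sign would be $0$ or $-\sigma(j,i)$, contrary to coherence. So $\Gamma_i$ is a non-negative cycle which meets $I$ only in $i$.

We now prove that these cycles are disjoint. Suppose that $w\in\Gamma_i\cap\Gamma_l$ with $i\ne l$; then $w\notin I$. Any $I$-path from $j\in I$ to $w$ can be continued along $\Gamma_i$ to $i$, or along $\Gamma_l$ to $l$. The result is an $I$-path, because $D-I$ is acyclic. As $j$ differs from $i$ or from $l$, all $I$-paths from $j$ to $w$ have the same non-zero sign $\rho_j$. We set $\rho_j=1$ if there is no such path.

For $J\subseteq I$, let $c^J$ be the corner with $c^J_j=z_j^{\rho_j}$ for $j\in J$ and $c^J_j=z_j^{-\rho_j}$ for $j\notin J$. Let $\phi(J)=\hat c^J_w$. By Lemma \ref{lem:trace}(b), $\phi$ is non-decreasing with respect to inclusion, and $\hat z_w$ only depends on those coordinates of $z$ which have an $I$-path to $w$.

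Let $\alpha$ be the sign of the part of $\Gamma_i$ from $w$ to $i$. This part ends an $I$-path from $l$ to $i$, so $\alpha\ne0$. The choice of $\Gamma_i$ then gives
\[
	\alpha\,(\hat a^i_w-\hat b^i_w)>0.
\]
Since $\Gamma_i$ is non-negative, $\rho_i=\alpha$. Moreover, $\sigma(j,i)=\rho_j\alpha$ for every $j\ne i$ which has an $I$-path to $w$. Hence, on the coordinates which have an $I$-path to $w$, the pair $(a^i,b^i)$ agrees with $(c^{\{i\}},c^{I\setminus\{i\}})$ if $\alpha=1$, and with $(c^{I\setminus\{i\}},c^{\{i\}})$ if $\alpha=-1$. In both cases, $\phi(\{i\})>\phi(I\setminus\{i\})$. The same holds for $l$, so
\[
	\phi(\{i\})\le\phi(I\setminus\{l\})<\phi(\{l\})\le\phi(I\setminus\{i\})<\phi(\{i\}),
\]
which is absurd.
\end{proof}

\subsection{Digraphs whose cycles are positive}

\begin{corollary}\label{cor:balanced}
Suppose that every cycle of $D$ is positive. If $c^+=k^+$, then $M(D,s)=s^{k^+}$ for all $s$. Otherwise $M(D,s)=O(s^{k^+-1})$, with a constant which only depends on $k^+$.
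\end{corollary}

\begin{proof}
The first case is \eqref{eq:classic}. Applying Lemma \ref{lem:basic}(b) to the strong components $S_1,\dots,S_r$ in topological order gives $M(D,s)\le\prod_aM(D[S_a],s)$. Both $c^+$ and $k^+$ are additive over strong components. So if $c^+<k^+$, then $c^+(D[S_a])<k^+(D[S_a])=\tau(D[S_a])$ for some $a$. In $D[S_a]$ every closed walk is positive. Two paths with the same ends can be closed up by the same return path, so they have the same non-zero sign. Hence every feedback vertex set of $D[S_a]$ is coherent. We apply Theorem \ref{th:gap} to this component and \eqref{eq:classic} to the others.
\end{proof}

\begin{example}\label{ex:girth}
Theorem \ref{th:gap} also applies to many digraphs with negative cycles.
\begin{itemize}
	\item Take a simple graph of girth at least $5$, and replace each edge by two opposite arcs with arbitrary non-zero signs. For any vertex cover $I$, there is at most one $I$-path from one vertex of $I$ to another, so $I$ is coherent. If the matching number is less than the vertex cover number $\tau$, we obtain $M(D,s)=O(s^{\tau-1})$.
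	\item In particular, take a cycle of length $2r+1\ge5$ in which opposite arcs have the same non-zero sign. Then $M(D,s)=\Theta(s^r)$, whereas the guessing number of the unsigned cycle tends to $r+1/2$ \cite{CM11}.
\end{itemize}
Coherence cannot be dropped, since the negative clique has $c^+=\lfloor n/2\rfloor$ and $g(K_n^-,s)\to n-1=k^+$ \cite{GRR15}.
\end{example}

\section{The positive clique} \label{sec:clique}

\subsection{The clique without an edge}

Let $K_n^+$ be the loopless complete positive digraph on $n$ vertices. Let $B_m$ be obtained from $K_{m+2}^+$ by deleting the two arcs between two vertices. We call these two vertices the {\bf helpers}, and the other $m$ vertices the {\bf pads}. The pads form a feedback vertex set, and any three vertices contain a cycle of length two. Hence $k^+(B_m)=m$, while $c^+(B_m)\le\lfloor m/2\rfloor+1$.

For $p=(p_0,\dots,p_m)\in\mathbb{Z}^{m+1}$, let
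\[
	W_0(p)=\sum_{j=0}^m p_j,\qquad W_1(p)=\sum_{j=0}^m jp_j,\qquad W_2(p)=\sum_{j=0}^m(m^2-j^2)p_j.
\]
The next lemma is a variant of the construction in \cite[Section 4.1]{GRR15}. We have made all coefficients non-negative, so that $W_1$ and $W_2$ can be computed by monotone automata.

\begin{lemma}\label{lem:parabola}
Suppose that $W_0(p)=W_0(q)$, $W_1(p)\le W_1(q)$ and $W_2(p)\le W_2(q)$. If there is an index $i$ such that $p_j\le q_j$ for all $j\ne i$, then $p=q$.
\end{lemma}

\begin{proof}
Let $d=q-p$. Then
\[
	0\le 2iW_1(d)+W_2(d)=(m^2+i^2)W_0(d)-\sum_j(i-j)^2d_j=-\sum_{j\neq i}(i-j)^2d_j.
\]
So $d_j=0$ for all $j\ne i$, and $W_0(d)=0$ gives $d_i=0$.
\end{proof}

\begin{proposition}\label{prop:block}
For $m\ge3$, we have $M(B_m,s)=\Theta(s^{m-1})$.
\end{proposition}

\begin{proof}
The upper bound is Theorem \ref{th:gap}. For the lower bound, let $t=\lfloor s/m^3\rfloor$ and $p_0=0$. At least $t^{m-1}/m$ vectors $(p_1,\dots,p_m)\in[t]^m$ have the same sum. For each of them, give the pads the values $p_1,\dots,p_m$ and the helpers the values $W_1(p),W_2(p)\in[s]$. The helpers are non-decreasing functions of the pads, and Lemma \ref{lem:parabola} gives the admissibility condition at the pads.
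\end{proof}

Therefore the exponent in Theorem \ref{th:gap} is best possible, even when $c^+$ is only about $k/2$.

\subsection{The guessing number of the positive clique}

Restoring the missing edge of $B_{n-2}$ increases $k^+$ by one. We now show that it does not increase the order of magnitude of the number of fixed points.

\begin{theorem}\label{th:clique}
For all $n\ge5$ and $s\ge2$, we have $M(K_n^+,s)\le10s^{n-3}$. Hence $M(K_n^+,s)=\Theta(s^{n-3})$ and
\[
	\lim_{s\to\infty}g(K_n^+,s)=n-3.
\]
\end{theorem}

\begin{proof}
The lower bound is in \cite{GRR15}, and also follows from Proposition \ref{prop:block}. For the upper bound, Lemma \ref{lem:basic}(b) allows us to assume $n=5$. Let $X\subseteq[s]^5$ be admissible, with coordinates $0,\dots,4$. Admissibility says that
\begin{equation}\label{eq:one}
	\text{no difference of two states of $X$ has exactly one negative entry.}
\end{equation}
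The same then holds for positive entries. So no two states differ in exactly one coordinate, and two states which differ in at most three coordinates are comparable in the product order.

We first remove a degeneracy. Say that a pair of coordinates is {\em used} at $x\in X$ if some $y\in X$ differs from $x$ in exactly this pair. We then have $y\ge x$ or $y\le x$. If $y,y'\ge x$ used distinct intersecting pairs, then $y$ and $y'$ would be incomparable and would differ in at most three coordinates. So at most two pairs are used by states above $x$, and similarly at most two by states below $x$. Among the ten pairs, one is therefore used at no more than $2|X|/5$ states. We may assume that it is $\{0,1\}$. Let $Y$ be the set of states at which it is not used, so that $|Y|\ge3|X|/5$. Any two states of $Y$ differ in one of the coordinates $2,3,4$.

For $k\in\{2,3,4\}$, partition $Y$ according to the two coordinates in $\{2,3,4\}\setminus\{k\}$. Each of the at most $s^2$ classes is a chain along which coordinate $k$ strictly increases; we call it a {\em $k$-chain}. If $y$ is the successor of $x$ in a $k$-chain, we call $v=y-x$ the {\em $k$-step} from $x$ to $y$. It is non-negative, vanishes outside $\{0,1,k\}$, and has $v_k>0$.

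Let $u$ be an $l$-step and $v$ a $k$-step, with $l\ne k$, and suppose that they start at the same state or end at the same state. Then $u-v$ is a difference of two states. Among the coordinates $2,3,4$, it is negative only in $k$. By \eqref{eq:one}, $u_0<v_0$ or $u_1<v_1$. By symmetry, it follows that
\begin{equation}\label{eq:cross}
	(u_0-v_0)(u_1-v_1)<0.
\end{equation}

At most $3s^2$ states of $Y$ are last in one of their three chains. Let $x$ be any other state. By \eqref{eq:cross}, the three steps starting at $x$ can be named $u,v,u'$ so that
\[
	u_0>v_0>u'_0\qquad\text{and}\qquad u_1<v_1<u'_1.
\]
Suppose that the middle step $v$ is a $k$-step, and let $y=x+v$.

We claim that $y$ is first in its $l$-chain for both $l\ne k$. Otherwise, some $l$-step $w$ ends at $y$. By \eqref{eq:cross}, $w_1>v_1$ or $w_0>v_0$. In the first case, consider
\[
	(x+u)-(y-w)=u-v+w.
\]
This difference of two states is positive in coordinates $0$ and $1$, equal to $-v_k$ in coordinate $k$, and non-negative elsewhere. This contradicts \eqref{eq:one}. In the second case, we use $u'$ instead of $u$.

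For each $k$, there are thus at most $s^2$ possible states $y$, and $y$ determines its predecessor $x$ in the $k$-chain. Altogether $|Y|\le3s^2+3s^2$, and so $|X|\le10s^2$.
\end{proof}

The clique $K_7^+$ has $c^+=3$ and $\Theta(s^4)$ fixed points, so monotone networks can beat routing. On the other hand, $K_5^+$ has $c^+=2$ and $\Theta(s^2)$ fixed points. This suggests the following question.

\begin{question}
Does every positive digraph with $c^+=2$ satisfy $M(D,s)=O(s^2)$?
\end{question}

\section{Simulation of arbitrary signed digraphs} \label{sec:simulation}

\subsection{The construction}

On a set of states with constant sum, every function is monotone. This is the principle behind Berkowitz's simulation of negations on slices of the Boolean cube \cite{Ber82}. We use it to give each vertex $v$ a partner $r_v$ which stores a decreasing function of $x_v$. The difficulty is that $r_v$ then has access to the whole network, and might carry other information and create more fixed points. We prevent this by attaching a copy of $B_4$ to $v$ and applying Theorem \ref{th:gap} to it.

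Let $D=(V,E,\lambda)$ have $n\ge1$ vertices, and let $I$ be a feedback vertex set of size $\tau(D)$. For each $v\in V$, take two new vertices $b_v,r_v$ and a copy $B^v$ of $B_4$ with set of pads $P^v$. Let
\[
	U^v=\{v,b_v,r_v\}\cup B^v,\qquad S=I\cup\bigcup_{v\in V}P^v.
\]
On the union of the sets $U^v$, we place the following positive arcs:
\begin{itemize}
	\item[-] the arcs of $B^v$, and arcs from $v$ and from $b_v$ to every vertex of $B^v$;
	\item[-] arcs from every vertex of $P^v\cup\{b_v\}$ to $r_v$;
	\item[-] arcs from every vertex of $S\cup\{v\}$ to $b_v$;
	\item[-] for each $(v,w)\in E$, the arc $(v,w)$ if $\lambda(v,w)\ge0$, and the arc $(r_v,w)$ if $\lambda(v,w)\le0$.
\end{itemize}
We complete this digraph in two ways.
\begin{itemize}
	\item[-] To obtain $D_+$, add a copy $B^*$ of $B_4$ and let $R$ be its set of pads. Add positive arcs from every vertex of $S$ to every vertex of $B^*$.
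	\item[-] To obtain $D_-$, add two vertices $a,\bar a$ and let $R=\{\bar a\}$. Add positive arcs from every vertex of $S$ to $a$, and a negative arc $(a,\bar a)$.
\end{itemize}
In both cases, we also add positive arcs from every vertex of $R$ to every $b_v$. Thus $D_+$ is positive, while $D_-$ is unate and has exactly one negative arc.

\subsection{Fixed points of the simulating digraphs}

\begin{theorem}\label{th:simulation}
For every signed digraph $D$ on $n\ge1$ vertices,
\begin{align*}
	k^+(D_+)&=\tau(D)+4n+4,& M(D_+,s)&=\Theta\big(s^{4n+3}M(D,s)\big),\\
	k^+(D_-)&=\tau(D)+4n,& M(D_-,s)&=\Theta\big(s^{4n}M(D,s)\big).
\end{align*}
\end{theorem}

\begin{proof}
We first compute $k^+$. Delete $S\cup R$ from $D_+$, or $S$ from $D_-$. The remaining vertices have the following topological order. It begins with $a,\bar a$, if they are present. Then come $b_v,r_v$ for each $v\in I$, then $v,b_v,r_v$ for each $v\notin I$ in a topological order of $D-I$, and finally the helpers. This gives the upper bounds on $k^+$.

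Conversely, a set meeting all non-negative cycles contains at least four vertices from each copy of $B_4$. Moreover, each cycle of $D$ becomes a positive cycle of $D_\pm$ when every negative arc $(v,w)$ is replaced by the path $v,b_v,r_v,w$. So the set also meets at least $\tau(D)$ of the triples $\{v,b_v,r_v\}$.

\medskip
We now prove the lower bounds on $M$. Let $t=\lfloor(s-1)/(80n+48)\rfloor$ and $K=(5n+3)t$; we may assume $t\ge2$. Let $Z\subseteq[t]^V$ be admissible for $D$, with $|Z|=M(D,t)$. We form a state $x$ by choosing $x_V\in Z$, choosing arbitrary values in $[t]$ for the pads in each $P^v$, and setting
\[
	x_{b_v}=5t-x_v-\sum_{u\in P^v}x_u,\qquad x_{r_v}=5t-x_v.
\]
The helpers of $B^v$ take the values $W_1(p)$ and $W_2(p)$, where $p_0=x_v+x_{b_v}$ and $p_1,\dots,p_4$ are the values of the pads. Note that $W_0(p)=5t$.

In $D_-$, we set $x_a=\sum_{u\in S}x_u$ and $x_{\bar a}=K-x_a$. In $D_+$, we choose three pads of $B^*$ arbitrarily in $[t]$, and the fourth so that the sum of $x$ over $S\cup R$ is $K$. The helpers of $B^*$ are defined as above, with $p_0=\sum_{u\in S}x_u$. Since $|S|\le5n$, all values lie between $0$ and $16K\le s-1$.

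To see that these states form an admissible set, let $x,y$ be two of them with $x\le_u y$ in $D_\pm$. We check that $x_u\le y_u$.
\begin{itemize}
	\item[-] If $u$ is a helper, $a$, $\bar a$, or some $r_v$, then its value is a linear form in its in-neighbours with the correct signs, up to an additive constant. For $r_v$ this form is $x_{b_v}+\sum_{w\in P^v}x_w$.
	\item[-] If $u$ is a pad, we apply Lemma \ref{lem:parabola}. Here $p_0$ is a sum of values of in-neighbours of $u$, and $W_0(p)$ is constant.
	\item[-] If $u=b_v$, then $x\le y$ on $S\cup R$. The sum over this set is constant, so $x$ and $y$ agree on it. By Lemma \ref{lem:basic}(a) we have $x_V=y_V$, and hence $x=y$.
	\item[-] If $u\in V$, we use that $x_{r_v}\le y_{r_v}$ means $x_v\ge y_v$. Thus $x_V\le_u y_V$ in $D$, and $x_u\le y_u$ because $Z$ is admissible.
\end{itemize}
Therefore $M(D_-,s)\ge t^{4n}M(D,t)$ and $M(D_+,s)\ge t^{4n+3}M(D,t)$. By Lemma \ref{lem:basic}(c), $M(D,t)=\Omega(M(D,s))$.

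\medskip
We finally prove the upper bounds. Let $X$ be admissible for $D_+$ or $D_-$. Fix $v\in V$, write $r=r_v$, and let $\Omega^v=\{x_{U^v}:x\in X\}$. Choose a linear order $<_0$ on $\Omega^v$ such that $x_r<y_r$ implies $x<_0y$. Define
\[
	x\prec y\quad\iff\quad(x_v<y_v\text{ and }x_r<y_r)\quad\text{or}\quad(x_v=y_v\text{ and }x<_0y).
\]
Since $x\prec y$ implies $x_v\le y_v$, $x_r\le y_r$ and $x<_0y$, this relation is a strict partial order.

We claim that every chain of $\prec$ has at most $C_4s^4$ elements. It suffices to show that a chain on which the coordinate $b_v$ is constant has at most $C_4s^3$ elements. Let $H$ be the positive digraph on $U^v\setminus\{b_v\}$ whose arcs are those of $B^v$, the arcs from $v$ to $B^v$, the arcs from $P^v$ to $r$, and one new arc $(r,v)$.

The chain, restricted to these vertices, is admissible for $H$. Indeed, the conditions at $r$ and at the vertices of $B^v$ are inherited from $X$, because their only other in-neighbour in $D_\pm$ is $b_v$. The condition at $v$ holds because, within a chain, $x_v>y_v$ implies $x_r>y_r$.

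The set $P^v$ is a coherent feedback vertex set of $H$. If $H$ had four disjoint cycles, each would contain exactly one pad, and the predecessor of that pad would be $v$ or one of the two helpers. This is impossible, so Theorem \ref{th:gap} proves the claim.

By Mirsky's theorem \cite{Mir71}, $\Omega^v$ is a union of at most $C_4s^4$ antichains. Within an antichain of $\prec$,
\begin{equation}\label{eq:antichain}
	x_v=y_v\ \Rightarrow\ x=y,\qquad\text{and}\qquad x_v\ge y_v\ \Rightarrow\ x_r\le y_r.
\end{equation}
Choose one of these antichains for each $v\in V$, and let $X'$ be the set of $x\in X$ such that every $x_{U^v}$ lies in the chosen antichain. There are at most $(C_4s^4)^n$ such sets $X'$, and they cover $X$.

Let $x,y\in X'$ and $w\in V$. If $x_V\le_wy_V$ in $D$, then \eqref{eq:antichain} shows that $x\le_wy$ in $D_\pm$, and hence $x_w\le y_w$. So $\{x_V:x\in X'\}$ is admissible for $D$ and has at most $M(D,s)$ elements. By \eqref{eq:antichain} again, $x_V$ determines $x$ on all the sets $U^v$. In $D_-$, this determines $x_a$ and $x_{\bar a}$ as well. In $D_+$, it leaves at most $M(B_4,s)\le C_4s^3$ possibilities on $B^*$, by Lemma \ref{lem:basic}(b) and Theorem \ref{th:gap}. Thus
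\[
	M(D_-,s)\le C_4^n\,s^{4n}M(D,s)\qquad\text{and}\qquad M(D_+,s)\le C_4^{n+1}s^{4n+3}M(D,s).\qedhere
\]
\end{proof}

\section{Comparison between sign restrictions} \label{sec:comparison}

When $g(D,s)$ converges, we call $k^+(D)-\lim_{s\to\infty}g(D,s)$ the {\bf defect} of $D$. It measures the number of symbols that are lost with respect to the feedback bound. Theorem \ref{th:simulation} gives
\begin{equation}\label{eq:defect}
\begin{aligned}
	k^+(D_-)-g(D_-,s)&=\tau(D)-g(D,s)+o(1),\\
	k^+(D_+)-g(D_+,s)&=\tau(D)-g(D,s)+1+o(1).
\end{aligned}
\end{equation}

\begin{corollary}\label{cor:values}
A rational number is the defect of a positive digraph if and only if it is $0$ or at least $1$. Every non-negative rational number is the defect of a unate digraph with exactly one negative arc.
\end{corollary}

\begin{proof}
Corollary \ref{cor:balanced} excludes the interval $(0,1)$ for positive digraphs, and a single positive loop has defect $0$. For $r\ge2$, the unsigned complement of the cycle of length $2r+1$ has $\tau=2r-1$, and its guessing number tends to $2r-1-1/r$ \cite{CM11}. Both $\tau$ and $g$ are additive under disjoint union. So every non-negative rational is equal to $\tau(D)-\lim g(D,s)$ for some unsigned $D$, and we apply \eqref{eq:defect}.
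\end{proof}

The same contrast appears in computability. For a loopless unsigned digraph $D$ on $n$ vertices, $g(D,s)$ tends to $n-\beta(D)$, where $\beta(D)$ is the index coding rate \cite{GR11}. A recent preprint \cite[Theorem 9]{Und26} shows that it is undecidable, given $D$ and an integer $K$, whether $\beta(D)<K$. Together with Corollary \ref{cor:balanced} and Theorem \ref{th:simulation}, this yields the following.

\begin{corollary}
For positive digraphs, it is decidable whether $g(D,s)$ tends to $k^+(D)$. However, it is undecidable whether $\lim_{s\to\infty}g(D,s)$ exceeds a given integer, even under the promise that the limit exists.
\end{corollary}

We finish with the existence of the limit. By Corollary \ref{cor:balanced}, it exists and equals $c^+$ for every positive digraph with $k^+-c^+\le1$. By Theorem \ref{th:clique} and the small cases in \cite{GRR15}, it exists for every positive clique. In general, \eqref{eq:defect} shows that $g(D,s)$ converges if and only if $g(D_+,s)$ does. The first question of \cite{GRR15}, which concerns all signed digraphs, is therefore equivalent to the following one.

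\begin{question}
Does $g(D,s)$ converge for every positive digraph $D$?
\end{question}

\end{document}
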